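# An Asymptotically 2.1-Competitive Randomized Algorithm for List Update with Paid Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study List Update in the paid exchange model $P^d$, in which every swap of adjacent items costs $d$. We give a randomized online algorithm Random-Depth (RD) whose competitive ratio is at most $2.56$ for $d=1$ and tends to less than $2.1$ as $d$ grows. The best previous bounds were $2.64$ and $2.2442$. For $d=1$ and partial costs, we prove that $2.56$ is exactly the optimal ratio of projective algorithms. For every $d$, RD is optimal among projective algorithms that bring an item to the front once it has been requested $2d$ times in a row.

## 1 Introduction

**The List Update problem.** An algorithm for List Update stores items in a linear list and serves requests to them one at a time. A request is more expensive the deeper its item lies, and the algorithm may reorder the list by swapping neighbors. Its cost is compared with that of an optimal offline solution.

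In the standard model of Sleator and Tarjan [14], moving the requested item forward is free, and Move-To-Front is 2-competitive. The randomized algorithm Comb achieves ratio $1.6$ [3]. Comb is *projective*: the order of two items depends only on the requests to these two items. Nearly all analyzed algorithms have this property. Ambühl, Gärtner and von Stengel [5] proved that, with partial costs (defined below), no projective algorithm beats $1.6$.

**The paid exchange model.** Moving an item is often more expensive than inspecting it. The model $P^d$ [11, 13] therefore has no free swaps and charges an integer $d\ge1$ for each swap.

Reingold, Westbrook and Sleator [13] gave randomized algorithms for this model in 1994. Their ratios are about $2.64$, $2.45$ and $2.39$ for $d=1,2,3$, and decrease towards $2.2808$. Albers and Janke [2] lowered the limit to $2.2442$. For $d=1$, the bound $2.64$ has remained the best known [7].

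A list of two items is an instance of page migration on two points, which gives a lower bound of $2+1/(2d)$ for partial costs [9]. To our knowledge, the optimal ratio of projective algorithms was not known for any $d$.

**Our main result.** Let $X$ and $Y$ be independent binomial variables with $2d$ trials and success probability $1/(2d+2)$. Define
$$R_d=\frac{\mathbb E[X]}{\mathbb E[\min\{X,Y\}]}.$$
We construct an algorithm Random-Depth (RD) that is $R_d$-competitive against an oblivious adversary (Theorem 6).

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 | $\to\infty$ |
|---|---|---|---|---|---|---|---|
| $R_d$, rounded up | 2.56 | 2.334 | 2.257 | 2.218 | 2.195 | 2.179 | 2.0999 |
| $2+1/(2d)$, rounded down | 2.5 | 2.25 | 2.166 | 2.125 | 2.1 | 2.083 | 2 |

For every $d\ge4$, the value $R_d$ is below the limit $2.2442$ of the earlier guarantees (see Appendix B). The result holds both for *partial costs*, where accessing position $\ell$ costs $\ell-1$, and for *full costs*, where it costs $\ell$.

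We also prove two matching lower bounds for partial costs. For $d=1$, no projective algorithm has ratio below $R_1=64/25$ (Theorem 10). This settles the uniform-cost counterpart of the question answered in [5]. For every $d$, no projective algorithm has ratio below $R_d$ if it always brings an item to the front after $2d$ consecutive requests (Theorem 12). We do not determine the optimal ratio over all randomized algorithms.

**Technical challenges and new ideas.** A point of comparison is the deterministic algorithm of Basiak et al. [7] for $d=1$. Besides a full move to the front, it can make a *partial move* to a target, which marks where the front was at the item's previous request. Their analysis bounds the optimum pair by pair and writes the cost of each move as a scalar product with a vector of counts. It then finds a convex combination of the two cost vectors that is proportional to the vector of the optimum.

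Our analysis has a similar form, for randomized algorithms and arbitrary $d$. Instead of two moves we have $2d$, one for each of the last $2d$ requests that may supply the target. Two obstacles arise.

First, the state of a pair now involves an interleaving of up to $4d$ requests, so there are exponentially many states. We count certain short segments of the input instead, which we call *windows*. There are only $4d^2$ relevant types of windows. Their counts give the cost of the algorithm exactly, and their total gives a lower bound on the optimum.

Second, the convex combination is a joint distribution of the choices of two items, and it must be realized for all pairs at once. We find it in closed form, as the probability that two sequences of coin tosses have equally many heads. Conditioned on the number of heads, the two choices are independent, so any number of items can be sampled consistently. The same coin-tossing probabilities also describe the hard inputs.

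**Related work.** Ordering items by a designated earlier request is an established technique. It underlies TimeStamp [1], its variant for $P^d$ [2], and the paging rule LRU-$K$ [12]. In the terminology of [5], RD is a critical request algorithm. Our lower bounds use a structural result from [5], together with its device of shifting the request counts at random.

For deterministic algorithms, ratio $3.3904$ is known for $d=1$ [7], and about $4.56$ for large $d$ [4]. For full costs and large $d$, Albers and Janke [2] proved a randomized lower bound of $1.8654$. Other recent work concerns delayed service [6] and independent, identically distributed requests [10].

## 2 Preliminaries

**Model.** The list contains $n$ items in a given initial order. In each step one item is requested. If it is at position $\ell$, the algorithm pays $\ell-1$. It may then swap adjacent items, at cost $d$ per swap.

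A randomized algorithm $A$ is *$c$-competitive* if $\mathbb E[A(\sigma)]\le c\cdot\mathrm{OPT}(\sigma)+\kappa$ for all inputs $\sigma$, where $\kappa$ does not depend on $\sigma$. It is *strictly* $c$-competitive if $\kappa=0$. Full costs add $|\sigma|$ to both $A(\sigma)$ and $\mathrm{OPT}(\sigma)$, so upper bounds carry over to them.

**Notation.** Throughout, $m=2d$ and $[k]=\{1,\dots,k\}$. We write $\mathbf 1[\cdot]$ for an indicator and $s^+$ for $\max\{s,0\}$. The sequence $\sigma_{xy}$ is $\sigma$ restricted to the items $x$ and $y$. Its optimal cost on the two-item list is $\mathrm{OPT}(\sigma_{xy})$, where we allow swaps at any time, also before the first request.

We charge a pair $\{x,y\}$ with $1$ whenever one of its items is requested while the other precedes it, and with $d$ whenever the two are swapped. The cost of any algorithm is the sum of these charges over all pairs. Applied to OPT, this gives the usual factoring bound [8].

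**Lemma 1.** *For every input $\sigma$, we have $\sum_{\{x,y\}}\mathrm{OPT}(\sigma_{xy})\le\mathrm{OPT}(\sigma)$.*

### 2.1 Windows

Consider a sequence of requests to $x$ and $y$. An *$x$-window* is a contiguous segment that starts with $y$ and ends with $x$. A *$y$-window* starts with $x$ and ends with $y$. A window of either kind has *type* $(a,b)$ if it contains $a$ requests to $x$ and $b$ requests to $y$.

Fix an input $\sigma$ and a pair in which $y$ initially precedes $x$. Let $u\in\{x,y\}$ be the item that an optimal solution for $\sigma_{xy}$ leaves in front. We pad the sequence to
$$\hat\sigma=x^m\,y^m\,\sigma_{xy}\,u^m$$
and call its first $2m$ requests *virtual*.

For $a,b\in[m]$, let $V^x(a,b)$ be the number of $x$-windows of type $(a,b)$ in $\hat\sigma$ whose last request is not virtual. Define $V^y(a,b)$ in the same way. We call these windows *counted*, and set
$$V=\tfrac12\,(V^x+V^y).$$
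We view $V$ as a vector indexed by $[m]^2$ and denote the scalar product by a dot.

### 2.2 Lower Bound on OPT

Let $G_{\mathrm{OPT}}$ be the vector whose entries all equal $1/m$.

**Lemma 2.** *It holds that $G_{\mathrm{OPT}}\cdot V\le\mathrm{OPT}(\sigma_{xy})$.*

*Proof.* Extend the optimal solution to $\hat\sigma$ by keeping $y$ in front during the virtual requests and $u$ in front during the final run. Call a non-virtual request *paid* if its item is second when it arrives.

No counted window starts with a virtual $x$, because it would contain more than $m$ requests to $y$. Hence each endpoint of a counted window is either paid or a request to the current front item.

A paid request is the last request of at most $m$ counted windows, and the first request of at most $m$.

If neither endpoint of a counted $x$-window is paid, then a swap inside the window brings $x$ to the front. Such a swap lies in at most $m^2$ counted $x$-windows. Indeed, the window must start at one of the last $m$ requests to $y$ before the swap, and end at one of the first $m$ requests to $x$ after it. The same argument applies to $y$-windows.

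Thus, if there are $p$ paid requests and $s$ swaps, the number of counted windows is at most
$$2mp+m^2s=2m(p+ds)=2m\cdot\mathrm{OPT}(\sigma_{xy}).$$
This number equals $2m\,G_{\mathrm{OPT}}\cdot V$. ∎

## 3 Algorithm Random-Depth

RD gives each item $x$ a *depth* $K_x\in[m]$, which never changes. We first explain how requests are served for given depths, and then how the depths are drawn.

**Serving a request.** RD pretends that the input is preceded by $m$ virtual requests to the last item of the initial list, then $m$ requests to the item before it, and so on. The *key* of $x$ is the time of its $K_x$-th most recent request. RD keeps the list sorted by decreasing keys. The initial list has this property.

When $x$ is requested, RD accesses it, updates its key, and moves it forward to its new place. No other key changes, so RD swaps $x$ exactly with the items that it overtakes.

Equivalently, each request leaves a marker at the front of the list, and $x$ moves to the marker of its $K_x$-th most recent request. Depth $1$ gives a full move, and depth $2$ is the counterpart of the partial move of [7].

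**Choosing the depths.** The parameters of RD are a distribution $(w_0,\dots,w_{m-1})$ and distributions $\pi_0,\dots,\pi_{m-1}$ on $[m]$. Before the first request, RD draws one index $k$ with probability $w_k$. It then draws the depths of all items independently from $\pi_k$.

Consequently, any two items have depths $(a,b)$ with probability
$$Q(a,b)=\sum_k w_k\,\pi_k(a)\,\pi_k(b).$$
Note that $Q$ is symmetric. We fix the parameters in Section 4.4.

## 4 Analysis of Random-Depth

We first express the cost of a pair with fixed depths in terms of windows. We then show that, for suitable parameters, its expectation is at most $R_d$ times the bound of Lemma 2.

### 4.1 Structural Properties

Fix a pair as in Section 2.1, with depths $K_x=a$ and $K_y=b$.

**Lemma 3.** *Consider a non-virtual request to $x$, and the $x$-window that ends with it and contains exactly $b$ requests to $y$. Let its type be $(a',b)$. Then $x$ is behind $y$ when the request arrives if and only if $a'\le a$. Moreover, $x$ overtakes $y$ in this step if and only if $a'=a$. The symmetric statement holds for requests to $y$.*

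*Proof.* The key of $y$ is the time of the first request of the window. Before the current request, the window contains $a'-1$ requests to $x$. So the key of $x$ precedes the window exactly when $a'-1<a$. After the update, it precedes the window exactly when $a'<a$. ∎

### 4.2 Costs as Vector Products

Define the vector $G_{a,b}$ by requiring that, for every vector $W$,
$$G_{a,b}\cdot W=2d\,W(a,b)+\sum_{a'\le a}W(a',b)+\sum_{b'\le b}W(a,b').\tag{1}$$

**Lemma 4.** *With depths $(a,b)$, the cost of the pair on the non-virtual requests of $\hat\sigma$ is*
$$G_{a,b}\cdot V+\tfrac12(a-b)\,\mathbf 1[u=x].$$

*Proof.* By Lemma 3, item $x$ overtakes $y$ exactly $V^x(a,b)$ times, and $y$ overtakes $x$ exactly $V^y(a,b)$ times. The cost is
$$d\,V^x(a,b)+d\,V^y(a,b)+\sum_{a'\le a}V^x(a',b)+\sum_{b'\le b}V^y(a,b').$$
The two kinds of swaps alternate. For any depths in $[m]^2$, the pair starts with $y$ in front and ends with $u$ in front. Hence every entry of $V^x-V^y$ equals $\delta=\mathbf 1[u=x]$. Substituting $V^x=V+\delta/2$ and $V^y=V-\delta/2$ gives the claim. ∎

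### 4.3 Proof of $R_d$-competitiveness

We postpone the proof of the next lemma to Section 4.4.

**Lemma 5.** *The parameters of RD can be chosen so that*
$$\sum_{a,b\in[m]}Q(a,b)\,G_{a,b}=R_d\,G_{\mathrm{OPT}}.$$

**Theorem 6.** *For every $d\ge1$, RD with these parameters is strictly $R_d$-competitive.*

*Proof.* Fix a pair $\{x,y\}$. Its cost under RD depends only on $\sigma_{xy}$ and the two depths, and appending $u^m$ cannot decrease this cost. Since $Q$ is symmetric, the second term in Lemma 4 has expectation zero. By Lemmas 5 and 2, the expected cost of the pair is at most
$$\sum_{a,b}Q(a,b)\,G_{a,b}\cdot V=R_d\,G_{\mathrm{OPT}}\cdot V\le R_d\cdot\mathrm{OPT}(\sigma_{xy}).$$
Summing over all pairs and applying Lemma 1 proves the theorem. ∎

### 4.4 Proof of Lemma 5

**A vector of constant cost.** Let $\theta=1/(m+2)$. Consider two independent sequences of coin tosses, each toss showing heads with probability $\theta$. Let $N_i$ and $N'_i$ be the numbers of heads among their first $i$ tosses. For $a,b\ge1$, define
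$$r(a,b)=\Pr[N_{a-1}=N'_{b-1}].$$

The event $N_a>k$ can be split according to the toss that produces the $(k+1)$-st head. This gives
$$\theta\sum_{a'\le a}\Pr[N_{a'-1}=k]=\Pr[N_a>k],\qquad\text{and so}\qquad\theta\sum_{a'\le a}r(a',b)=\Pr[N_a>N'_{b-1}].\tag{2}$$

**Lemma 7.** *For all $a,b\ge1$, we have $G_{a,b}\cdot r=1/\theta$.*

*Proof.* The right-hand side of the second identity in (2) equals $\Pr[N_{a-1}>N'_{b-1}]+\theta\,r(a,b)$. Adding the symmetric identity and the first term of (1), we get
$$\theta\,G_{a,b}\cdot r=\Pr[N_{a-1}\ne N'_{b-1}]+\theta(2d+2)\,r(a,b)=1.\qquad∎$$

**Finding the parameters.** For $0\le k<m$, let $\tau_k=\Pr[N_m>k]$, and put
$$\mu=\sum_k\tau_k^2=\mathbb E[\min\{N_m,N'_m\}].$$
Then $R_d=m\theta/\mu$. We choose
$$w_k=\frac{\tau_k^2}{\mu},\qquad\pi_k(a)=\frac{\theta\Pr[N_{m-a}=k]}{\tau_k}.$$
By (2), each $\pi_k$ is a distribution on $[m]$. The resulting distribution of two depths is
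$$Q(a,b)=\frac{\theta^2}{\mu}\;r(m+1-a,\;m+1-b).\tag{3}$$

By (1), the entry $(a,b)$ of $\sum_{a',b'}Q(a',b')\,G_{a',b'}$ is
$$2d\,Q(a,b)+\sum_{a'=a}^{m}Q(a',b)+\sum_{b'=b}^{m}Q(a,b')=\frac{\theta^2}{\mu}\;G_{m+1-a,\,m+1-b}\cdot r.$$
By Lemma 7, this equals $\theta/\mu=R_d/m$, which proves Lemma 5. ∎

For $d=1$, the algorithm is particularly simple. With probability $1/50$ it runs Move-To-Front. Otherwise, each item independently receives depth $1$ with probability $3/7$ and depth $2$ with probability $4/7$.

## 5 Lower Bounds for Projective Algorithms

Following [5], a deterministic algorithm is *projective* if, for all $\sigma$, $x$ and $y$, the order of $x$ and $y$ after $\sigma$ is the same as after $\sigma_{xy}$. It is *$L$-regular* if an item is always at the front after $L$ consecutive requests to it. A randomized algorithm has one of these properties if it is a distribution over deterministic algorithms with that property. RD is projective and $2d$-regular.

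In this section, the list has at least three items and costs are partial.

### 5.1 Reduction to Fixed Depths

Fix a deterministic projective algorithm. Call $(x,I)$ and $(y,J)$ *agile* if both orders of $x$ and $y$ arise among the sequences with $I$ requests to $x$ and $J$ requests to $y$. The following combinatorial fact does not involve costs.

**Lemma 8** ([5, Section 3])**.** *Let $x,y,z$ be distinct items. Suppose that $(x,I)$ and $(y,J)$ are agile, and that each of them is agile with some $(z,K)$, not necessarily for the same $K$. Then there are $i\le I$ and $j\le J$ with the following property. Over all sequences with $I$ requests to $x$ and $J$ requests to $y$, the final order of $x$ and $y$ is a function of the relative order of the $i$-th request to $x$ and the $j$-th request to $y$.*

Our hard inputs are periodic. Let $\varphi$ be a word over $\{x,y\}$ that contains both letters, and repeat it infinitely in both directions. We use three quantities:

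- $V_\varphi(a,b)$ is the number of $x$-windows of type $(a,b)$ that end in one period.
- $\mathrm{opt}(\varphi)$ is the least cost per period of a two-item solution that has the same period.
- $k(\varphi)$ is the number of occurrences of $yx$ per period.

The proof of Lemma 3 works for arbitrary depths. Since the two kinds of swaps alternate, $V_\varphi$ also counts the $y$-windows, and depths $(a,b)$ incur cost $G_{a,b}\cdot V_\varphi$ per period. The *mirror image* of $\varphi$, in which the two letters are exchanged, has the transposed vector.

**Lemma 9.** *Let $A$ be a $c$-competitive randomized projective algorithm, let $x,y$ be two items, and let $L\ge1$. There are numbers $Q^*(a,b)\ge0$, for $a,b\in[L]$, with sum $1-\varepsilon$ and $0\le\varepsilon\le18dc/L$, such that every word $\varphi$ as above satisfies*
$$c\cdot\mathrm{opt}(\varphi)\ \ge\ \sum_{a,b\in[L]}Q^*(a,b)\,G_{a,b}\cdot V_\varphi\;-\;2d\,\varepsilon\,k(\varphi).\tag{4}$$
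*If $A$ is $L$-regular, then $\varepsilon=0$.*

*Proof.* The *point* of a sequence is the pair $(I,J)$ of its numbers of requests to $x$ and to $y$. For a deterministic algorithm in the support of $A$, we define two properties of a point.

- It is *responsive* if there are $i,j\in[L]$ and a sequence $\omega$ with point $(I-i,J-j)$ such that $x$ precedes $y$ after $\omega y^jx^i$, and $y$ precedes $x$ after $\omega x^iy^j$.
- It is *simple with depths $(a,b)\in[L]^2$* if, after every sequence with this point, $x$ and $y$ are ordered as RD with these depths would order them.

Every input below starts with $x^{I_0}y^{J_0}$, where $I_0$ and $J_0$ are independent and uniform in $[U]$. OPT serves this prefix at a cost that depends only on $n$ and $d$. A fixed shift of $(I_0,J_0)$ is within total variation distance $o(1)$ of the uniform distribution on $[U]^2$, as $U\to\infty$.

*Step 1: most points are responsive.* Let $\eta_U$ be the probability that a uniform point of $[U]^2$ is not responsive, taken also over the randomness of $A$. Follow the prefix by $T$ independent blocks, each uniform among the $2L$ words
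$$y^jx^{L+1}y^{L+1-j}\quad(j\in[L]),\qquad x^iy^{L+1}x^{L+1-i}\quad(i\in[L]).$$
Each block has $L+1$ requests to each item and costs OPT at most $3d$.

Condition on the deterministic algorithm and on the input $\omega$ preceding a block. Let $(I,J)$ be the point of $\omega$. If $(I+i,J+j)$ is not responsive, where $i,j\in[L]$, then the algorithm pays for the request to $x$ that follows $\omega y^jx^i$, or for the request to $y$ that follows $\omega x^iy^j$. Each of these requests occurs with probability $1/(2L)$, and different pairs $(i,j)$ give different requests. Therefore
$$\tfrac12\,TL\,(\eta_U-o(1))\le3dcT+O(1),$$
where the $O(1)$ term is independent of $T$ and $U$. Letting first $U$ and then $T$ tend to infinity gives $\limsup\eta_U\le6dc/L$.

If $A$ is $L$-regular, every point with $I,J\ge L$ is responsive (take $i=j=L$), so $\eta_U\to0$. Both conclusions hold for every pair of items.

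*Step 2: most points are simple.* Let $z$ be a third item. Suppose that $(I,J)$, $(I,K)$ and $(J,K)$ are responsive for the pairs $(x,y)$, $(x,z)$ and $(y,z)$, respectively. Responsiveness implies agility, so Lemma 8 applies.

The sequences $\omega y^jx^i$ and $\omega x^iy^j$ lead to different orders. Hence the two requests given by Lemma 8 are among the last $i$ requests to $x$ and the last $j$ requests to $y$, and the item with the later request is in front. So $(I,J)$ is simple.

Let $Q_U(a,b)$ be the probability that a uniform point of $[U]^2$ is simple with depths $(a,b)$. Let $Q^*$ be the limit of a convergent subsequence of $(Q_U)$. Choosing $I,J,K$ independently and taking a union bound over the three pairs gives the claims about $\varepsilon$.

*Step 3: the cost on periodic inputs.* Follow the prefix by $\varphi^T$. Let $e_p=1$ if the $p$-th request of $\varphi^T$ is to $x$, and $e_p=-1$ otherwise. Let $s_p\in\{0,1\}$ indicate that $x$ precedes $y$ at the end of that step.

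The swaps in step $p$ cost at least $d\,e_p(s_p-s_{p-1})$. Summing by parts, the cost of any stretch of steps is at least $\sum_p\gamma_p(s_p)-O(d)$, where
$$\gamma_p(s)=\mathbf 1[e_{p+1}=1]\,(1-s)+\mathbf 1[e_{p+1}=-1]\,s+d\,(e_p-e_{p+1})\,s.$$
We have $\gamma_p\ge0$, except at an occurrence of $yx$, where $\gamma_p\ge-2d$.

Let $s_p^{a,b}$ be the order produced by depths $(a,b)$ on the infinite repetition of $\varphi$. With fixed depths, only the requested item moves forward, so the bound on the swaps is tight. Hence $\gamma_p(s_p^{a,b})$ sums to $G_{a,b}\cdot V_\varphi$ over one period.

After the first $L$ periods, $s_p=s_p^{a,b}$ whenever the current point is simple with depths $(a,b)$. The current point is a fixed shift of $(I_0,J_0)$. Thus, as $U\to\infty$ along the subsequence, the expected sum of $\gamma_p(s_p)$ over each later period is at least the right-hand side of (4), up to $o(1)$. OPT pays at most $T\cdot\mathrm{opt}(\varphi)+O(1)$. Letting $T\to\infty$ proves (4). ∎

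We use two families of words. For $a,b\in[L]$, direct counting gives
$$\varphi=y^Lx^B:\qquad V_\varphi(a,b)=\mathbf 1[a\le B],\tag{5}$$
$$\varphi=y^Lx^iy^gx^{B-i}:\qquad V_\varphi(a,b)=\mathbf 1[a\le B]+\mathbf 1[b\le g]\big(\mathbf 1[a\le i]+\mathbf 1[a\le B-i]-\mathbf 1[a\le B]\big).\tag{6}$$
In both cases, keeping $y$ in front shows that $\mathrm{opt}(\varphi)\le B$.

### 5.2 Uniform Costs

**Theorem 10.** *For $d=1$, the optimal competitive ratio of randomized projective algorithms is exactly $64/25$.*

*Proof.* Theorem 6 gives the upper bound. For the lower bound, take $L\ge3$ and the three words in the table below. The last four columns give $G_{a,b}\cdot V_\varphi$, averaged over the word and its mirror image. They are computed from (1), (5) and (6).

| word | weight | opt at most | $(1,1)$ | $(1,2),(2,1)$ | $(2,2)$ | $(1,3),(3,1)$ |
|---|---|---|---|---|---|---|
| $y^Lx^L$ | 9 | 2 | 4 | 5 | 6 | 6 |
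| $y^Lx$ | 5 | 1 | 4 | 3 | 1 | 3.5 |
| $y^Lxyx$ | 1 | 2 | 8 | 4 | 5 | 4.5 |
| weighted sum | | 25 | 64 | 64 | 64 | 76 |

In all remaining cases $a+b\ge5$. The first word then costs $2+a+b\ge7$ and the second costs at least $1$, so the weighted sum is at least $68$.

Now add the inequalities (4), splitting each weight equally between a word and its mirror image. Since $k(\varphi)\le2$ for these words, we obtain $25c\ge64-O(\varepsilon)$, with a constant independent of $L$. Letting $L\to\infty$ gives $c\ge64/25$. ∎

### 5.3 Arbitrary Swap Costs

Set $L=m$. Let $\mathcal W$ consist of the words (5) with $B\in[m]$, and the words (6) with $1\le i<B\le m$ and $g\in[m-1]$. The next lemma is proved in Appendix A.

**Lemma 11.** *There are weights $\lambda_\varphi\ge0$, for $\varphi\in\mathcal W$, and a function $h$ such that*
$$\sum_{\varphi\in\mathcal W}\lambda_\varphi V_\varphi(a,b)=r(a,b)+h(a)-h(b)\qquad\text{for all }a,b\in[m].$$

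**Theorem 12.** *For every $d\ge1$, the optimal competitive ratio of $2d$-regular randomized projective algorithms is exactly $R_d$.*

*Proof.* The upper bound is again Theorem 6. For the lower bound, apply Lemma 9 with $L=m$ and $\varepsilon=0$. Add the inequalities (4), giving weight $\lambda_\varphi/2$ to each $\varphi\in\mathcal W$ and to its mirror image.

The terms with $h$ cancel, so the vectors add up to $r$. By Lemma 7, the right-hand sides add up to $1/\theta$.

By (5) and (6), each word in $\mathcal W$ satisfies $G_{\mathrm{OPT}}\cdot V_\varphi=B\ge\mathrm{opt}(\varphi)$. The entries of $Q$ sum to $1$, so (3) gives
$$G_{\mathrm{OPT}}\cdot r=\frac{\mu}{m\theta^2}=\frac1{\theta R_d}.$$
The left-hand sides therefore add up to at most $c/(\theta R_d)$, and so $c\ge R_d$. ∎

## 6 Final Remarks

With partial costs, the optimal randomized ratio now lies in $[2.5,\,2.56]$ for $d=1$, and between $2$ and $2.1$ as $d\to\infty$. Closing these gaps remains open. For $d=1$, Theorem 10 shows that a better upper bound requires a non-projective algorithm. For $d\ge2$, we do not know whether depths larger than $2d$ can improve on $R_d$.

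One may also allow an algorithm to swap after seeing a request but before paying for the access. RD then saves one unit per swap, so the coefficient $2d$ in (1) becomes $2d-2$. The proof of Theorem 6 goes through with $\theta=1/(2d)$. The limiting ratio is unchanged, and for $d=1$ the formula gives $8/5$, the ratio of Comb.

Basiak et al. [7] use their convex combination to justify a deterministic choice between moves, whereas RD samples from ours. It would be interesting to know whether windows also lead to better deterministic algorithms for large $d$.

## A Proof of Lemma 11

Let $q=1-\theta$ and $t=\theta/q=1/(m+1)$. Define
$$h(b)=\frac1m\sum_{a\in[m]}r(a,b),\qquad f_g(a)=\frac1a\sum_{a'\le a}\big(r(a',g)-r(a',g+1)\big)\quad(g\in[m-1]).$$
By (2),
$$f_g(a)=\frac{\Pr[N_a>N'_{g-1}]-\Pr[N_a>N'_g]}{a\theta}=\frac1a\Pr[N_a=N'_{g-1}+1].\tag{7}$$

**Differences of $f_g$.** Expanding (7) gives $f_g(a)=\theta q^{a+g-2}\psi(a)$, where
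$$\psi(a)=\sum_{k\ge0}\binom{a-1}{k}\xi_k,\qquad\xi_k=\binom{g-1}{k}\frac{t^{2k}}{k+1}.$$
Since $g-1<1/t$, we have $0\le\xi_{k+1}\le t\xi_k/2$. Taking the forward difference $\Delta$ in $a$ replaces $\xi_k$ by $\xi_{k+1}$. Hence $0\le\Delta\psi\le t\psi/2$ and $0\le\Delta^2\psi\le t\,\Delta\psi/2$. Using $\theta=qt$, we obtain
$$\begin{aligned}
f_g(a)-f_g(a+1)&=\theta q^{a+g-1}\,(t\psi-\Delta\psi)(a)&&\in[0,\ \theta f_g(a)],\\
f_g(a)-2f_g(a+1)+f_g(a+2)&=\theta q^{a+g}\,(t^2\psi-2t\,\Delta\psi+\Delta^2\psi)(a)&&\in[0,\ \theta^2f_g(a)].
\end{aligned}\tag{8}$$

**Words with two runs of $x$.** Give each of the $B-1$ words $y^mx^iy^gx^{B-i}$, for $1\le i<B$, the weight
$$n_{B,g}=\begin{cases}f_g(B-1)-2f_g(B)+f_g(B+1)&\text{if }2\le B<m,\\ f_g(m-1)-f_g(m)&\text{if }B=m.\end{cases}$$
These weights are non-negative by (8). By telescoping, $\sum_Bn_{B,g}(B-a)^+=f_g(a)-f_g(m)$ for $a\in[m]$.

Summing the bracket in (6) over $i$, and over the arguments $1,\dots,a$, gives
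$$\sum_{i=1}^{B-1}\big(\min\{a,i\}+\min\{a,B-i\}-\min\{a,B\}\big)=a\,(B-a)^+.$$
The weighted second terms of (6), summed over the arguments $1,\dots,a$, therefore equal
$$\sum_{g=b}^{m-1}a\,\big(f_g(a)-f_g(m)\big)=\sum_{a'\le a}\big(r(a',b)-r(a',m)-h(b)+h(m)\big).$$
So these terms contribute $r(a,b)-r(a,m)-h(b)+h(m)$ to the entry $(a,b)$.

**Words with one run of $x$.** Let $S(a)=r(a,m)+h(a)-h(m)$ for $a\in[m]$, and let $S(m+1)=0$. Give the word $y^mx^B$ the weight
$$S(B)-S(B+1)-E_B,\qquad\text{where }E_1=0\text{ and }E_B=(B-1)\sum_gn_{B,g}\text{ for }B\ge2.$$
The terms $\mathbf 1[a\le B]$ of all words then contribute $S(a)$ to the entry $(a,b)$. The total is $r(a,b)+h(a)-h(b)$, as required.

**Non-negativity.** It remains to show that $E_B\le S(B)-S(B+1)$. For $2\le B\le m$, we have $(B-1)t\le1$ and $(m-1)t\le1$. Hence
$$\Pr[0<N_{B-1}<N'_{m-1}]\le q^{B+m-2}\sum_{1\le i<j}\frac1{i!\,j!}\le q^{B+m-2}=\Pr[N_{B-1}=N'_{m-1}=0].$$
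Here the double sum is at most $\frac12\big((e-1)^2-1\big)<1$. Together with (7), this gives
$$\theta(B-1)\sum_{g=1}^{m-1}f_g(B-1)=\Pr[0<N_{B-1}\le N'_{m-1}]\le\Pr[N_{B-1}=N'_{m-1}]=r(B,m).$$
By (8), it follows that $E_m\le r(m,m)=S(m)$, and that $E_B\le\theta\,r(B,m)$ for $B<m$.

Finally, fix $B<m$ and let $p=\Pr[N_{B-1}+1=N'_{m-1}]$. Conditioning on the $B$-th toss gives
$$r(B,m)-r(B+1,m)=\theta\,r(B,m)-\theta p.$$
By (7) and the symmetry of the two coin sequences,
$$h(B)-h(B+1)=f_B(m)\ge qp/m\ge\theta p.$$
Adding the two relations yields $S(B)-S(B+1)\ge\theta\,r(B,m)\ge E_B$. ∎

## B The Values of $R_d$

The table in Section 1 is computed from $R_d=m\theta/\sum_k\tau_k^2$. For example, $R_1=\frac12\big/\frac{49+1}{256}=\frac{64}{25}$. As $d\to\infty$, the variable $N_m$ converges to a Poisson variable $Z$ of mean $1$, and
$$R_d\to\Big(\sum_{k\ge0}\Pr[Z>k]^2\Big)^{-1}=2.09985\ldots$$

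For a bound that covers all $d$ beyond the table, write
$$\frac1{R_d}=1-\frac{\mathbb E|X-Y|}{2\,\mathbb E[X]}.$$
A binomial variable is dominated in the convex order by the Poisson variable of the same mean. So replacing $X$ and $Y$ by Poisson variables of mean $d/(d+1)$ can only increase the last fraction. By thinning and Jensen's inequality, decreasing this mean can only increase it further. Evaluating at mean $7/8$ gives $R_d<2.236$ for all $d\ge7$.
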